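\documentclass[11pt]{amsart}

\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One splice rules out regular positive cones in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hermiller and \v{S}uni\'c that a regular language cannot represent the positive cone of a left order on a free product of two nontrivial groups. We color group elements according to the factor in which they begin, and splice two accepted words to make an increasing sequence go backwards. The argument works directly over any finite alphabet and requires no analysis of how words reduce. As a second application, we obtain the same conclusion for directed partial orders.
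\end{abstract}

\maketitle

%---------------------------------------

\section{Introduction}

\subsection{Definitions and notation}

By an \emph{order} on a group $G$ we mean a total order $\leq$ that is preserved by left multiplication, and we call $G$ \emph{orderable} if it has one. The \emph{positive cone} of the order is $G_+=\{g\in G\mid g>e\}$, where $e$ is the identity. Thus $g<h$ exactly when $g^{-1}h\in G_+$.

Given a finite alphabet $X$ and a monoid homomorphism $\phi:X^*\to G$, we write $\overline{w}$ for $\phi(w)$. A language $L\subseteq X^*$ \emph{represents} the set $\phi(L)$, and it is \emph{regular} if some deterministic finite automaton accepts it. We need only one immediate property of such an automaton: if the words $u$ and $u'$ lead from the start state to the same state, and $uv$ is accepted, then so is $u'v$.

Each element of a free product $A*B$ has a unique \emph{reduced factorization} $s_1\cdots s_r$, with $r\geq 0$, whose \emph{syllables} $s_i$ are nontrivial elements taken alternately from the two factors~\cite[Section~IV.1]{LS}. We call the $r+1$ products $s_1\cdots s_i$, for $0\leq i\leq r$, its \emph{initial segments}.

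%---------------------------------------

\subsection{Regular positive cones}

Many groups have an order whose positive cone is represented by a regular language. The simplest is $\ZZ$. Braid groups have positive cones that are even finitely generated as semigroups~\cite{DD}, and so does $F_2\times\ZZ$~\cite{Su}. Antol\'in, Rivas, and Su~\cite{ARS} showed that having a regular positive cone is preserved by extensions and wreath products.

In the other direction, Su~\cite{Su} showed that a positive cone in an acylindrically hyperbolic group cannot be represented by a regular language of quasi-geodesics. Alonso, Antol\'in, Brum, and Rivas~\cite{AABR} excluded regular positive cones in non-abelian limit groups. Both results follow on from the theorem of Hermiller and \v{S}uni\'c that is the subject of this note.

%---------------------------------------

\subsection{The main result}

We give a new proof of the following statement.

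\begin{theorem}[Hermiller and \v{S}uni\'c~\cite{HS}]\label{t:main}
Let $G=A*B$, where $A$ and $B$ are nontrivial, finitely generated, and orderable, and fix any order on $G$. If $X$ is a finite alphabet, $\phi:X^*\to G$ is a homomorphism, and $L\subseteq X^*$ represents $G_+$, then $L$ is not regular.
\end{theorem}

The proof in~\cite{HS} first passes to an alphabet adapted to $A$ and $B$. It then follows the reduction of an arbitrary word in order to locate its initial segments among its prefixes, and deduces that every element of $G$ is represented by a prefix of a word in $L$. Finally, it completes prefixes by short words and compares them with a ball in $G$. A second proof is given in~\cite{AABR}, where geometric methods yield the stronger conclusion that $G_+$ is not coarsely connected.

Our proof needs no change of alphabet, no reduction of words, and no estimates involving balls. It consists of one application of the pigeonhole principle and two direct observations about first syllables.

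%---------------------------------------

\subsection{Other results and remarks}

The language of all nonempty words over $X$ is regular, so, as noted in~\cite{HS}, Theorem~\ref{t:main} contains an earlier result of Rivas.

\begin{corollary}[Rivas~\cite{Rivas}]\label{c:fg}
For $A$ and $B$ as in Theorem~\ref{t:main}, no finite set generates a positive cone of $A*B$ as a semigroup.
\end{corollary}

The pigeonhole step is the following lemma.

\begin{lemma}\label{l:splice}
Let $L\subseteq X^*$ represent the positive cone of an order on a group $G$. Suppose that the elements of $G$ are colored with two colors so that
\begin{enumerate}
\item[(a)] the set $K=\{g\in G\mid g \text{ and } g\overline{x} \text{ differ in color for some } x\in X\}$ is finite, and
\item[(b)] every element is smaller than some element of the other color.
\end{enumerate}
Then $L$ is not regular.
\end{lemma}

To illustrate the method further, we drop the assumption that the order is total. Call a left-invariant partial order \emph{directed} if any two elements have a common strict upper bound, or equivalently if $G=G_+G_+^{-1}$.

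\begin{theorem}\label{t:directed}
If $A$ and $B$ are nontrivial groups, then the positive cone of a directed left-invariant partial order on $A*B$ is never represented by a regular language.
\end{theorem}

For finitely generated cones this is a case of Kielak's theorem on groups of fractions~\cite{Kielak}. Partial orders with regular positive cones have also been studied by Bodart~\cite{Bodart}. Theorem~\ref{t:directed} is included as an illustration, with no claim of priority.

\begin{remark}
The ingredients of the proof have earlier sources. Splicing two accepted words at a common state is the fooling set method of Birget~\cite{Birget} and of Glaister and Shallit~\cite{GS}. Condition~(a) describes an almost invariant set, and our coloring is the standard example of one from the theory of ends~\cite{Stallings}. The fact that paths must cross a finite separating set underlies the arguments in~\cite{Kielak,HS,AABR}. The choice between $c$ and $c^{-1}$ below is the choice between two mutually inverse conjugates made in~\cite{HS}, and increasing sequences built by left multiplication appear in~\cite[Section~2.1]{AABR}. Our contribution is to use such a sequence as a fooling set, which removes the steps listed after Theorem~\ref{t:main}.
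\end{remark}

%---------------------------------------

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{l:splice}]
Suppose that a finite automaton accepts $L$. By~(b), there is a sequence
\[
 g_0<g_1<g_2<\cdots
\]
whose colors alternate. Each $g_n^{-1}g_{n+1}$ is positive, so there is a word $w_n\in L$ with $g_n\overline{w_n}=g_{n+1}$. As we multiply $g_n$ by the successive letters of $w_n$, the color changes at some step. Hence $w_n=u_nv_n$ with $g_n\overline{u_n}\in K$. Let $q_n$ be the state reached by reading $u_n$.

By~(a), the pair $(q_n,\,g_n\overline{u_n})$ takes finitely many values, so it is the same for two indices $m<n$. Equality of the first coordinates gives $u_nv_m\in L$, and equality of the second gives
\[
 g_n\,\overline{u_nv_m}=g_m\,\overline{u_mv_m}=g_{m+1}.
\]
Thus $g_n<g_{m+1}$, which is impossible because $m+1\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
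Color an element \emph{red} if its reduced factorization begins with a syllable from $A$, and \emph{blue} otherwise. In particular, $e$ is blue. We check the two conditions of Lemma~\ref{l:splice}.

(a) If $g$ and $g\overline{x}$ differ in color, then they do not begin with syllables from the same factor. So the reduced factorization of $\overline{x}=g^{-1}\cdot g\overline{x}$ is that of $g^{-1}$ followed by that of $g\overline{x}$. Hence $g^{-1}$ is one of the finitely many initial segments of the elements $\overline{x}$, $x\in X$.

(b) Given $g$, choose $c\neq e$ from $B$ if $g$ is red, and from $A$ if $g$ is blue. Then $cg$ and $c^{-1}g$ both have the color opposite to that of $g$. Either $g<cg$, or else $cg<g$ and so $g<c^{-1}g$.
\end{proof}

This completes the proof of the main result. We end with the variant for partial orders.

\begin{proof}[Proof of Theorem~\ref{t:directed}]
The proof of Lemma~\ref{l:splice} does not use totality of the order, and the verification of~(a) above uses only reduced factorizations. It therefore suffices to check~(b) for the same coloring. Given $g$, choose $c$ as before, and let $z$ be greater than both $g$ and $c^{-1}g$. Then $z$ and $cz$ are both greater than $g$. If $z$ has the same color as $g$, then $cz$ has the other color.
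\end{proof}

\end{document}
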